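\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\cH}{\mathcal H}
\newtheorem{mthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic symmetry for fractional parabolic equations]
{A short proof of asymptotic symmetry for fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Wang, Niu and Hu proved that a bounded positive solution of
$u_t+\fl u=f(t,u)$ in $\R^N$, decaying uniformly at infinity, either tends to zero or becomes radially symmetric and decreasing about a fixed point, provided that $0$ is a stable zero of $f$. We give a short, self-contained proof. The main difficulty is to show that the center does not drift. We settle it by an elementary inequality for the first moment of a truncation of $u$, followed by the summation of a geometric series. No Hopf lemma, limit equation or regularity theory is needed. The same linear estimates give the corresponding theorem in a ball.
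\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positive solutions of reaction-diffusion equations often become symmetric as time goes on, even if their initial values have no symmetry. This is the parabolic counterpart of the theorem of Gidas, Ni and Nirenberg \cite{GNN}. For second order equations in bounded domains it was proved by Hess and Pol\'a\v cik \cite{HP} and by Babin \cite{B}; see also \cite{P07}. In the whole space the equation does not single out a center, and one must also show that all limit profiles have the same one. This was done by Pol\'a\v cik \cite{P05}.

For the fractional Laplacian, Jarohs and Weth \cite{JW} treated bounded domains. Chen, Wang, Niu and Hu \cite{CWNH} treated the ball and the whole space, combining the scheme of \cite{P05} with the direct method of Chen, Li and Li \cite{CLL}. Related results for other operators can be found in \cite{CS,W}. The purpose of this paper is to give a simpler proof of the theorems of \cite{CWNH}, above all of the one in $\R^N$, for which we know of no other proof.

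Let $0<s<1$ and let $\Omega$ be $B_1(0)$ or $\R^N$. We consider
\begin{equation}\label{eq}
\cH u:=\frac{\partial u}{\partial t}+\fl u=f(t,u)\quad\text{in }\Omega\times(0,\infty),
\qquad u=0\quad\text{in }\Omega^c\times(0,\infty),
\end{equation}
where
$$
\fl u(x,t)=P.V.\int_{\R^N}\big(u(x,t)-u(y,t)\big)k(x-y)\,dy,\qquad k(x)=\frac{C_{N,s}}{|x|^{N+2s}}.
$$
A \emph{solution} is a continuous function on $\R^N\times(0,\infty)$ which is $C^{1,1}_{loc}(\Omega)$ in $x$ and $C^1$ in $t$, and which satisfies \eqref{eq} pointwise. Throughout, we assume that for some $M,L>0$,
\begin{equation}\label{lip}
0\le u\le M,\qquad |f(t,a)-f(t,b)|\le L|a-b|\quad\text{for }t>0,\ a,b\in[0,M].
\end{equation}
Let $C_0(\R^N)$ be the space of continuous functions vanishing at infinity, with the supremum norm $\|\cdot\|$, and let
$$
\omega(u)=\{\varphi\mid u(\cdot,t_k)\to\varphi\text{ in }C_0(\R^N)\text{ for some }t_k\to\infty\}.
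$$

\subsection{Main results on symmetry and monotonicity}

The result for the ball is proved in Section \ref{s:ball}.

\begin{mthm}\label{t:ball}
Let $u$ be a solution of \eqref{eq} with $\Omega=B_1(0)$. Assume \eqref{lip}, and let $f(\cdot,0)$ be bounded and nonnegative. Then each $\varphi\in\omega(u)$ is either identically zero, or radially symmetric about the origin and strictly decreasing in $|x|$ for $|x|<1$.
\end{mthm}

The principal result is proved in Section \ref{s:space}, which does not depend on Section \ref{s:ball}.

\begin{mthm}\label{t:space}
Let $u$ be a solution of \eqref{eq} with $\Omega=\R^N$. Assume \eqref{lip}, and suppose that for some $\beta,\sigma,\bar t>0$,
\begin{gather}
f(t,0)=0,\qquad f(t,b)-f(t,a)\le-\sigma(b-a)\quad\text{for }t>0,\ 0\le a\le b\le\beta,\label{stable}\\
\lim_{|x|\to\infty}u(x,t)=0\quad\text{uniformly for }t\ge\bar t.\label{decay}
\end{gather}
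Then either $\omega(u)=\{0\}$, or there is a point $\tilde x\in\R^N$ about which all $\varphi\in\omega(u)$ are radially symmetric and strictly decreasing.
\end{mthm}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{CWNH}, and the H\"older continuity of $f$ in $t$ assumed there is not needed. In place of \eqref{stable}, that paper asks that $f(t,0)=0$, that $f_u(t,0)<-\sigma$, and that $f_u$ be continuous near $u=0$. The continuity is uniform in $t$: it is used there in the form $f_u(t,a)<-\sigma$ for all $t$ and all $a$ in a fixed interval $[0,\beta)$, which gives \eqref{stable}.
\end{remark}

\subsection{Ideas and ingredients of the proofs}

Choose any direction as the $x_1$ direction. As in \cite{CWNH}, put
$$
T_\la=\{x_1=\la\},\qquad \Sigma_\la=\{x_1<\la\},\qquad x^\la=(2\la-x_1,x_2,\dots,x_N),
$$
$$
w_\la(x,t)=u(x^\la,t)-u(x,t),\qquad \psi_\la(x)=\varphi(x^\la)-\varphi(x)\quad\text{for }\varphi\in\omega(u).
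$$
A function $z$ is \emph{antisymmetric} about $T_\la$ if $z(x^\la)=-z(x)$. We measure its negative and positive parts by
$$
m[z]=\sup_{\Sigma_\la}z^-,\qquad
P[z]=\int_{\Sigma_\la}\frac{(\la-y_1)\,z^+(y)}{(1+|y|)^{N+2s+2}}\,dy,
$$
where $z^\pm=\max\{\pm z,0\}$. We abbreviate $m_\la(t)=m[w_\la(\cdot,t)]$ and $P_\la(t)=P[w_\la(\cdot,t)]$.

The first two ingredients are linear. Let $D\subset\Sigma_\la$ be open. Let $w\in C([t_0,t_1];C_0(\R^N))$ be antisymmetric about $T_\la$, $C^{1,1}_{loc}(D)$ in $x$ and $C^1$ in $t$, with
\begin{equation}\label{lin}
\cH w\ge-L|w|\quad\text{in }D\times(t_0,t_1],\qquad
w\ge0\quad\text{in }(\Sigma_\la\setminus D)\times[t_0,t_1].
\end{equation}
Write $m(t)=m[w(\cdot,t)]$ and $P(t)=P[w(\cdot,t)]$. The negative part decays as long as the positive part dominates it:

\begin{mthm}[Decay principle]\label{t:decay}
For $R\ge1$ and $\theta>0$ there is $\Lambda=\Lambda(N,s,L,R,\theta)>0$ with the following property. Let $\la\le R$, and let $w$ satisfy \eqref{lin} and
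\begin{equation}\label{far}
\cH w>\theta|w|\quad\text{at all points of $D\times(t_0,t_1]$ where $|x|\ge R$ and $w<0$}.
\end{equation}
If $m(t_0)<\delta$ and $P(t)\ge\Lambda\delta e^{-\theta(t-t_0)}$ on $[t_0,t_1]$, then
$$
m(t)<\delta e^{-\theta(t-t_0)}\quad\text{on }[t_0,t_1].
$$
When $\la\le-R$, the assumption on $P$ can be dropped.
\end{mthm}

The next estimate is a weak and a strong maximum principle in one formula.

\begin{mthm}[Positivity principle]\label{t:pos}
Let $w$ satisfy \eqref{lin} and let $g\in C_c^\infty(D)$, $0\le g\le1$. There are $c,K>0$, depending only on $N,s,L,\la,g$, such that in $\Sigma_\la\times[t_0,t_1]$,
$$
w(x,t)\ge c\,g(x)\int_{t_0}^te^{-K(t-r)}P(r)\,dr-e^{(L+1)(t-t_0)}m(t_0).
$$
In particular, $m(t)\le e^{(L+1)(t-t_0)}m(t_0)$.
\end{mthm}

In $\R^N$, moving the plane produces \emph{one} symmetric function in $\omega(u)$. The hard part of \cite{CWNH} is to pass from one function to all of them. There this is done by following $w_\la$ until it first vanishes on a large compact set, and comparing it with a subsolution glued together from $w_\mu$ for a nearby plane $T_\mu$. That construction uses a Lipschitz bound for $u$ and the continuity of $f_u$ on the whole range of $u$. It is preceded by a Hopf lemma \cite{WC} and followed by a second subsolution argument. We replace all of this by the following statement.

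\begin{mthm}[Persistence principle]\label{t:pers}
Under the assumptions of Theorem \ref{t:space}, let $\omega(u)\ne\{0\}$ and $\la\in\R$. If the property
\begin{equation}\label{mono}
\psi_\mu\ge0\ \text{ in }\Sigma_\mu\quad\text{for all }\mu\le\la
\end{equation}
holds for one $\varphi\in\omega(u)$, then it holds for every $\varphi\in\omega(u)$.
\end{mthm}

Its proof rests on the \emph{two-plane inequality}
$$
P_\mu(t)+m_\nu(t)\ge\kappa(\nu-\mu),\qquad\mu\le\nu,
$$
which comes from computing the first moment of $(u-\beta/2)^+$ about both planes. If $m_\nu$ is of size $\delta$, then after a retreat of length $O(\delta)$ the positive part dominates, and Theorem \ref{t:decay} reduces $\delta$ by a fixed factor in unit time. The successive retreats form a geometric series, so their total length is $O(\delta)$. This argument is the new part of the paper.

The rest adapts known ideas. The three-step scheme, and the competition between the positive and negative parts of $w_\la$, come from Pol\'a\v cik \cite{P05,P07}; Section \ref{s:ball} follows the strategy of \cite{P07,JW}. Evaluating $\fl$ at an antisymmetric minimum is the basic device of \cite{CLL}, and the splitting of the kernel in Lemma \ref{l:min} appears in \cite{JW}. The weight in $P$ is that of the antisymmetric Harnack inequality in \cite{DTV}, and Theorem \ref{t:pos} is an elementary relative of the weak Harnack inequalities in \cite{JW,KW}. Centers of mass are used to locate planes of approximate symmetry in geometric problems \cite{CRV}. Absorbing a decaying error into a summable shift goes back to Fife and McLeod \cite{FM}.

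\section{Proofs of the three principles}

All comparison arguments below take the same form. Let $G$ be $\Sigma_\la$ or $\R^N$. Let $z$ be continuous on $\overline G\times[t_0,t_1]$ and differentiable in $t$, and let $z^-$ vanish on $\partial G$ and, uniformly in $t$, at infinity. Let $b(t)>0$ be $C^1$, with $z(\cdot,t_0)>-b(t_0)$. If the inequality $z>-b$ ever fails, then at the first such time $t$ there is $x\in G$ with
\begin{equation}\label{contact}
z(x,t)=\min_Gz(\cdot,t)=-b(t),\qquad \partial_tz(x,t)\le-b'(t).
\end{equation}
We call $(x,t)$ a \emph{contact point} of $z$ and $-b$. If $G=\R^N$, then clearly $\fl z(x,t)\le0$. For $G=\Sigma_\la$ we use the following lemma.

\begin{lemma}\label{l:min}
Let $z$ be antisymmetric about $T_\la$, with $(1+|y|)^{-N-2s}z(y)$ integrable. Suppose that $z$ is $C^{1,1}$ near $x\in\Sigma_\la$ and that $z(x)=\min_{\Sigma_\la}z=-m\le0$. Then $\fl z(x)\le0$. If moreover $R\ge\max\{1,|x|,\la\}$, then
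\begin{equation}\label{gain}
-\fl z(x)\ge c_R\big(d\,P[z]+m\,d^{-2s}\big),\qquad d=\la-x_1,
\end{equation}
where $c_R>0$ depends only on $N,s,R$.
\end{lemma}

\begin{proof}
Reflecting the integral over $\Sigma_\la^c$ into $\Sigma_\la$, we find
$$
-\fl z(x)=\int_{\Sigma_\la}\big(k(x-y)-k(x-y^\la)\big)\big(z(y)+m\big)\,dy+2m\int_{\Sigma_\la}k(x-y^\la)\,dy.
$$
In $\Sigma_\la$ we have $z+m\ge z^+$ and $|x-y^\la|^2-|x-y|^2=4d(\la-y_1)>0$, so both terms are nonnegative. By scaling, the last integral is a positive constant times $d^{-2s}$. By the mean value theorem,
$$
k(x-y)-k(x-y^\la)\ge2(N+2s)\,C_{N,s}\,\frac{d\,(\la-y_1)}{|x-y^\la|^{N+2s+2}}.
$$
If $R\ge\max\{1,|x|,\la\}$, then $|\la|\le R$ and $|x-y^\la|=|x^\la-y|\le3R(1+|y|)$. This gives \eqref{gain}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:decay}]
Choose $\Lambda$ so large that
\begin{equation}\label{Lambda}
c_R(\Lambda d+d^{-2s})>L+\theta\quad\text{for all }d>0.
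\end{equation}
Let $b(t)=\delta e^{-\theta(t-t_0)}$, and suppose that $w$ and $-b$ have a contact point $(x,t)$. Then $x\in D$, and at this point
$$
\cH w\le\theta b+\fl w\le\theta|w|.
$$
By \eqref{far}, $|x|<R$. This is impossible if $\la\le-R$. Otherwise \eqref{lin}, \eqref{gain} and $P\ge\Lambda b$ give
$$
-Lb\le\cH w\le\theta b-c_R(\Lambda d+d^{-2s})\,b,
$$
contrary to \eqref{Lambda}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:pos}]
Let $S\subset D$ be the support of $g$, and then extend $g$ antisymmetrically. If $S$ is empty, take $c=K=1$. Otherwise Lemma \ref{l:min} provides $c>0$ such that $-\fl z(x)\ge2cP[z]$ whenever the minimum point $x$ lies in $S$. Taking $z=g$, we see that the continuous function $\fl g+cP[g]$ is negative at all zeros of $g$ in $S$. As $S$ is compact, there is $K>0$ with
\begin{equation}\label{K}
\fl g+cP[g]+Lg\le Kg\quad\text{in }S.
\end{equation}
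For $\delta>m(t_0)$, put
$$
\eta(t)=c\int_{t_0}^te^{-K(t-r)}P(r)\,dr,\qquad z=w-\eta g,\qquad b(t)=\delta e^{(L+1)(t-t_0)}.
$$
Suppose that $z$ and $-b$ have a contact point $(x,t)$. There $x\in D$ and $|w|\le\eta g+b$, so that
$$
\partial_tz\ge-Lb+E,\qquad E:=-\fl z-\eta\big(\fl g+Lg\big)-\eta'g.
$$
If $x\notin S$, then $g(x)=0$, and Lemma \ref{l:min}, applied to $z$ and to $g$, gives $E\ge0$. If $x\in S$, then $-\fl z\ge cP[z]\ge cP(t)-c\eta P[g]$, and \eqref{K} gives
$$
E\ge cP(t)-(K\eta+\eta')g=cP(t)(1-g)\ge0.
$$
In both cases $\partial_tz\ge-Lb>-b'$, contrary to \eqref{contact}. Hence $z>-b$, and we let $\delta\downarrow m(t_0)$.
\end{proof}

We return to the solution $u$, and put $\bar t=1$ in the case of the ball. The next fact is standard; a direct proof is given in the Appendix.

\begin{lemma}\label{l:comp}
Under the assumptions of Theorem \ref{t:ball} or \ref{t:space}, the map $t\mapsto u(\cdot,t)$ is continuous from $[\bar t,\infty)$ to $C_0(\R^N)$, and its range is relatively compact.
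\end{lemma}

Thus $\omega(u)$ is nonempty and compact. Moreover, $m_\la(t)\to0$ as $t\to\infty$ if and only if $\psi_\la\ge0$ in $\Sigma_\la$ for all $\varphi\in\omega(u)$.

For the rest of this section we work under the assumptions of Theorem \ref{t:space}, with $t\ge\bar t$. Put $\theta=\sigma/2$, and let $R\ge1$ be any number so large that
\begin{equation}\label{R}
u(x,t)<\beta/2\quad\text{for }|x|\ge R,\ t\ge\bar t.
\end{equation}
Every $w_\la$ satisfies \eqref{lin} with $D=\Sigma_\la$. It also satisfies \eqref{far}: if $|x|\ge R$ and $w_\la(x,t)<0$, then $0\le u(x^\la,t)<u(x,t)<\beta$, and \eqref{stable} gives $\cH w_\la\ge\sigma|w_\la|$.

\begin{lemma}[Two-plane inequality]\label{l:two}
Let $\omega(u)\ne\{0\}$. Then $\|u(\cdot,t)\|\ge\beta$ for $t\ge\bar t$. For each $R$ as in \eqref{R} there is $\kappa>0$ such that
\begin{equation}\label{two}
P_\mu(t)+m_\nu(t)\ge\kappa(\nu-\mu)\quad\text{for }-R\le\mu\le\nu\le R,\ t\ge\bar t.
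\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\|u(\cdot,t_0)\|<\beta$ for some $t_0\ge\bar t$. At a contact point of $-u$ and $-\beta e^{-\theta(t-t_0)}$ in $\R^N$ we would have $-\theta u\le\cH u\le-\sigma u$ with $u>0$. Hence there is none, and $\omega(u)=\{0\}$. This proves the first assertion.

Let $v=(u(\cdot,t)-\beta/2)^+$. By the first assertion and Lemma \ref{l:comp}, $\int v\,dx$ is bounded below by a positive constant independent of $t$. For $|\mu|\le R$ consider
$$
I(\mu)=\int_{\R^N}(x_1-\mu)\,v(x)\,dx=\int_{\Sigma_\mu}(\mu-x_1)\big(v(x^\mu)-v(x)\big)\,dx.
$$
The difference $v(x^\mu)-v(x)$ vanishes for $|x|\ge3R$ and lies between $-w_\mu^-$ and $w_\mu^+$. Therefore $-Cm_\mu(t)\le I(\mu)\le CP_\mu(t)$ with $C=C(N,s,R)$, and
\[
(\nu-\mu)\int_{\R^N}v\,dx=I(\mu)-I(\nu)\le C\big(P_\mu(t)+m_\nu(t)\big).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:pers}]
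Fix $R\ge|\la|$ as in \eqref{R}, and put $A=(\Lambda+e^{L+1})/\kappa$. Let $\nu\le R$, $t_0\ge\bar t$ and $\delta>0$. We claim that
\begin{equation}\label{hyp}
m_\mu(t_0)<\delta\quad\text{for all }\mu\le\nu
\end{equation}
implies
\begin{equation}\label{con}
m_\mu(t)<\delta e^{-\theta(t-t_0)}\quad\text{for all }\mu\le\nu-A\delta,\ t\in[t_0,t_0+1].
\end{equation}
For $\mu\le-R$ this is the last assertion of Theorem \ref{t:decay}. Let $-R<\mu\le\nu-A\delta$. On $[t_0,t_0+1]$, Theorem \ref{t:pos} gives $m_\nu(t)\le e^{L+1}\delta$, so by \eqref{two},
$$
P_\mu(t)\ge\kappa A\delta-e^{L+1}\delta=\Lambda\delta.
$$
Theorem \ref{t:decay} now yields \eqref{con}.

In particular, \eqref{hyp} holds again with $(\nu,\delta,t_0)$ replaced by $(\nu-A\delta,\,e^{-\theta}\delta,\,t_0+1)$. By induction, \eqref{hyp} implies
\begin{equation}\label{iter}
m_\mu(t)<\delta e^{-\theta(t-t_0)}\quad\text{for all }\mu\le\nu-\frac{A\delta}{1-e^{-\theta}},\ t\ge t_0.
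\end{equation}

Now let $\varphi\in\omega(u)$ satisfy \eqref{mono}. For any $\delta>0$ there is $t_0\ge\bar t$ with $\|u(\cdot,t_0)-\varphi\|<\delta/2$, and then \eqref{hyp} holds with $\nu=\la$. Since $\delta$ is arbitrary, \eqref{iter} shows that $m_\mu(t)\to0$ for every $\mu<\la$. Thus every element of $\omega(u)$ satisfies \eqref{mono}, the case $\mu=\la$ following by continuity.
\end{proof}

\section{Asymptotic symmetry in \texorpdfstring{$B_1(0)$}{the ball}}\label{s:ball}

In this section the assumptions of Theorem \ref{t:ball} hold. For $\la\le0$, the function $w_\la$ satisfies \eqref{lin} with $D=\Sigma_\la\cap B_1(0)$. Condition \eqref{far} is empty for $R=1$, so Theorem \ref{t:decay} applies with every $\theta>0$. It is therefore enough to bound $P_\la$ from below by some exponential.

\begin{lemma}\label{l:ball}
Let $t_k\to\infty$, $u(\cdot,t_k)\to\varphi\not\equiv0$ and $-1<\nu<0$. There are $p,K,\tau>0$ such that for all large $k$,
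$$
P_\la(t)\ge p\,e^{-K(t-t_k)}\quad\text{for }-1\le\la\le\nu,\ t\ge t_k-\tau.
$$
\end{lemma}

\begin{proof}
Fix $F>\sup|f(t,u)|$. The function $-u$ has no contact point in $\R^N$ with a barrier $-b$ for which $b'=F$. Hence $\|u(\cdot,t)\|-Ft$ is nonincreasing. For some $\tau>0$ and all large $k$ we thus have $\|u(\cdot,t)\|\ge\|\varphi\|/2$ on $[t_k-2\tau,t_k]$.

The function $W=-w_1$ is antisymmetric about $T_1$. It equals $u$ in $\Sigma_1$ and is at most $u$ elsewhere. So $m[W]=0$, and in $B_1(0)$,
$$
\cH W\ge\cH u=f(t,u)\ge-LW.
$$
By Lemma \ref{l:comp}, $P[W(\cdot,t)]$ has a positive lower bound on $[t_k-2\tau,t_k]$, independent of large $k$. Apply Theorem \ref{t:pos} to $W$, with $D=B_1(0)$, $t_0=t_k-2\tau$, and a function $g\not\equiv0$ supported in the cap $\Gamma=\{x\in B_1(0)\mid x_1>1+\nu\}$. We obtain $c'>0$, independent of $k$, with
$$
u(x,t)\ge c'g(x)\,e^{-K(t-t_k)}\quad\text{for }x\in\Gamma,\ t\ge t_k-\tau.
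$$
If $x\in\Gamma$ and $-1\le\la\le\nu$, then $y=x^\la$ satisfies $y_1<-1$, $\la-y_1>1$ and $|y|\le3$. In particular $w_\la(y,t)=u(x,t)$. Hence $P_\la(t)\ge4^{-N-2s-2}\int_\Gamma u(x,t)\,dx$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:ball}]
Let $\varphi=\lim u(\cdot,t_k)$ be a nonzero element of $\omega(u)$.

\emph{Step 1.} Since $m_\la\equiv0$ for $\la\le-1$, the number
$$
\la_0=\sup\{\la\le0\mid m_\mu(t)\to0\text{ for all }\mu\le\la\}
$$
lies in $[-1,0]$, and by continuity $\psi_{\la_0}\ge0$ in $\Sigma_{\la_0}$. Suppose that $\la_0<0$. Take $p,K$ from Lemma \ref{l:ball} with $\nu=\la_0/2$, and $\Lambda$ from Theorem \ref{t:decay} with $R=1$ and $\theta=K$. Fix a large $k$ for which $m_{\la_0}(t_k)<p/\Lambda$. Then $m_\la(t_k)<p/\Lambda$ for all $\la\in[\la_0,\nu]$ close to $\la_0$. For these $\la$, Theorem \ref{t:decay} with $t_0=t_k$ and $\delta=p/\Lambda$ gives $m_\la(t)\to0$. This contradicts the definition of $\la_0$. So $\la_0=0$, and $\psi_0\ge0$ in $\Sigma_0$. As this holds in every direction, $\varphi$ is radial.

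\emph{Step 2.} Let $-1<\la<0$. By Lemma \ref{l:ball}, $P_\la\ge p>0$ on $[t_k-\tau,t_k]$, while $m_\la(t_k-\tau)\to0$. Apply Theorem \ref{t:pos} on this interval and let $k\to\infty$. Since $g$ is arbitrary, $\psi_\la>0$ in $\Sigma_\la\cap B_1(0)$. Thus $\varphi$ is strictly decreasing in $|x|$ for $|x|<1$.
\end{proof}

\section{Asymptotic symmetry in \texorpdfstring{$\R^N$}{the whole space}}\label{s:space}

We prove Theorem \ref{t:space} in three steps. Assume that $\omega(u)\ne\{0\}$. By Lemma \ref{l:two}, no element of $\omega(u)$ vanishes identically. Let $\theta=\sigma/2$ and let $R$ be as in \eqref{R}; we are free to enlarge $R$.

\subsection{Step 1: Starting the plane}

By Theorem \ref{t:decay}, $m_\la(t)\to0$ for $\la\le-R$. Hence
$$
\la_0=\sup\{\la\mid m_\mu(t)\to0\text{ for all }\mu\le\la\}>-\infty.
$$
Every $\varphi\in\omega(u)$ is nondecreasing in $x_1$ for $x_1<\la_0$. Since $\varphi$ is nonzero and vanishes at infinity, $\la_0<\infty$. By continuity, $\psi_{\la_0}\ge0$ in $\Sigma_{\la_0}$ for all $\varphi\in\omega(u)$, that is, $m_{\la_0}(t)\to0$. From now on we take $R\ge|\la_0|+1$.

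\subsection{Step 2: One limit function is symmetric}

We show that $\psi_{\la_0}\equiv0$ for some $\varphi\in\omega(u)$. If not, the compactness of $\omega(u)$ gives $p>0$ such that $P[\psi_{\la_0}]\ge2p$ for all $\varphi\in\omega(u)$. Then there are $\varepsilon\in(0,1)$ and $t_0\ge\bar t$ with
$$
P_\la(t)\ge p,\qquad m_\la(t)<p/\Lambda\qquad\text{for }\la_0\le\la\le\la_0+\varepsilon,\ t\ge t_0.
$$
Indeed, if $\la_k\to\la_0$ and $t_k\to\infty$, then along a subsequence $u(\cdot,t_k)\to\varphi\in\omega(u)$, so that $P_{\la_k}(t_k)\to P[\psi_{\la_0}]\ge2p$ and $m_{\la_k}(t_k)\to m[\psi_{\la_0}]=0$.

Theorem \ref{t:decay} with $\delta=p/\Lambda$ now gives $m_\la(t)\to0$ for $\la_0\le\la\le\la_0+\varepsilon$, contrary to the definition of $\la_0$.

\subsection{Step 3: All limit functions have the same center}

Let $\hat\varphi$ be the function found in Step 2. On each line parallel to the $x_1$ axis, it is a nonincreasing function of $|x_1-\la_0|$. Consequently,
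$$
\hat\varphi(x^\mu)\ge\hat\varphi(x)\quad\text{whenever }x_1>\mu\ge\la_0.
$$
This is property \eqref{mono} for the opposite direction. By Theorem \ref{t:pers}, applied to the solution $u(-x_1,x_2,\dots,x_N,t)$ with $\la=-\la_0$, every $\varphi\in\omega(u)$ has it too. Taking $\mu=\la_0$ and recalling Step 1, we conclude that every $\varphi\in\omega(u)$ is symmetric about $T_{\la_0}$.

Next, let $\mu<\la_0$, and enlarge $R$ so that $R\ge|\mu|$. By \eqref{two} with $\nu=\la_0$, we have $\liminf_{t\to\infty}P_\mu(t)>0$, while $m_\mu(t)\to0$. Given $\varphi=\lim u(\cdot,t_k)\in\omega(u)$, apply Theorem \ref{t:pos} to $w_\mu$ on $[t_k-1,t_k]$ and let $k\to\infty$. Since $g$ is arbitrary, $\psi_\mu>0$ in $\Sigma_\mu$. Hence every $\varphi\in\omega(u)$ is strictly decreasing in $|x_1-\la_0|$.

Finally, fix a maximum point $\tilde x$ of one element of $\omega(u)$. By strict monotonicity, $\tilde x\in T_{\la_0}$, whichever direction was chosen as $x_1$. So every $\varphi\in\omega(u)$ is symmetric about every hyperplane through $\tilde x$, and decreases strictly away from it. This proves Theorem \ref{t:space}.\qed

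\section{Appendix}

We obtain a modulus of continuity by the familiar device of comparing $u$ with its reflections.

\begin{proof}[\bf Proof of Lemma \ref{l:comp}]
Continuity of the map follows from the continuity and the uniform decay of $u$.

Let $d=\la-x_1$ and $h(x)=(d^+)^\alpha$, where $0<\alpha<s$. By scaling, $\fl h=c_\alpha d^{\alpha-2s}$ in $\Sigma_\la$. As $\alpha\to0$, $h$ tends to the characteristic function of $\Sigma_\la$, whose fractional Laplacian is positive in $\Sigma_\la$. By dominated convergence we can therefore fix $\alpha$ with $c_\alpha>0$. With $\tilde h(x)=h(x)-h(x^\la)$ we then have
$$
\fl\tilde h\ge\fl h\ge c_\alpha\quad\text{for }0<d\le1.
$$
Let $F=\sup|f(t,u)|$ and $b(t)=2Me^{\bar t-t}$, and choose $A\ge M$ with $c_\alpha A>2M+2F$. All comparisons start at $t_0=\bar t$.

In the case of the ball, first take $\la=1$ and $z=Ah-u$ on $\R^N$. At a contact point of $z$ and $-b$ we have $x\in B_1(0)$ and $0<d\le1$, and so $2M\ge\cH z\ge c_\alpha A-F$, which is false. Hence $z>-b$. Using all directions, we get
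\begin{equation}\label{bdry}
u(x,t)\le A(1-|x|)^\alpha+b(t)\quad\text{for }|x|<1,\ t\ge\bar t.
\end{equation}

For either domain and any $\la$, now take $z=w_\la+2A\tilde h$ on $\Sigma_\la$. At a contact point of $z$ and $-b$,
$$
u(x,t)-u(x^\la,t)=2Ad^\alpha+b(t),
$$
so $d\le1$ and $x\in\Omega$. Also $x^\la\in\Omega$; otherwise $\Omega$ is the ball and $1-|x|\le2d$, which contradicts \eqref{bdry}. The equation thus holds at both points, and Lemma \ref{l:min} gives $2M\ge\cH z\ge2c_\alpha A-2F$, which is again false. Any two points are reflections of each other in some hyperplane, so
$$
|u(x,t)-u(y,t)|\le2A|x-y|^\alpha+2Me^{\bar t-t}\quad\text{for }x,y\in\R^N,\ t\ge\bar t.
$$
Hence each sequence $u(\cdot,t_k)$ with $t_k\to\infty$ is equicontinuous. It is also bounded and decays uniformly, so it has a convergent subsequence in $C_0(\R^N)$. For bounded sequences $t_k$ the same follows from continuity.
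\end{proof}

\end{document}
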